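\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\nbar}{\bar n}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\begin{document}

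\title[Special values via a Casimir identity]
{A Casimir Identity and the Special Values of Conformally Invariant
Systems of Quasi-Heisenberg Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kubo's theorem on the special values of the
second order systems attached to a maximal parabolic subgroup of
quasi-Heisenberg type, including his exact bracket formula. The proof
rests on one identity for the Casimir element of the Levi factor.
It uses no classification, and the operators are never expanded in
root vectors.
\end{abstract}

\maketitle

\section{Introduction}

Let a Lie algebra $\fg$ act on the sections of a vector bundle by first
order differential operators. Linearly independent differential
operators $D_1,\dots,D_n$ on that bundle form a \emph{conformally
invariant system} when each commutator with an element $X\in\fg$ has
the form
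\[
[X,D_i]=\sum_{j=1}^n C^X_{ji}D_j
\]
with smooth coefficients $C^X_{ji}$. The solutions of
$D_1f=\dots=D_nf=0$ then form a $\fg$-module.

The case of a single operator goes back to Kostant (\cite{Kostant75}).
Barchini, Kable, and Zierau developed the theory for systems and related
it to generalized Verma modules in \cite{BKZ09}, and they constructed
examples for parabolic subalgebras of Heisenberg type in \cite{BKZ08}.
Kubo (\cite{Kubo}) treated the maximal parabolic subalgebras
$\fq=\fl\oplus\fn$ of \emph{quasi-Heisenberg type}, those for which
$\fn$ is two-step nilpotent and $\dim[\fn,\fn]>1$. Our aim is a simpler
proof of his main result, Theorem 7.16 and Corollary 7.23 of
\cite{Kubo}.

Here is the result in outline. Such a $\fq$ comes with a grading
$\fg=\bigoplus_{j=-2}^2\fg(j)$ and a family of line bundles $\cL_s$,
$s\in\C$. A quadratic covariant map $\fg(1)\to\fl\otimes\fg(2)$
attaches a second order system, called an \emph{$\Omega_2$ system}, to
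certain irreducible constituents $V(\mu+\ep)$ of $\fl\otimes\fg(2)$.
Here $\mu$ is the highest weight of $\fg(1)$ and $\ep$ is a weight of
$\fg(1)$. For the constituents that Kubo calls type 1a and type 2, he
computes one commutator exactly. He deduces that the system is
conformally invariant on $\cL_{s_2}$, where the \emph{special value} is
\begin{equation}\label{Eq:Values}
s_2=\begin{cases}
\frac12\,|\Delta_{\mu+\ep}(\fg(1))|-1&\text{in type 1a},\\[2pt]
-1&\text{in type 2}.
\end{cases}
\end{equation}
The set $\Delta_{\mu+\ep}(\fg(1))$ consists of the weights $\alpha$ of
$\fg(1)$ for which $\mu+\ep-\alpha$ is a root.

The proof in \cite{Kubo} first reduces the problem to a highest and a
lowest weight vector. It then expands the operator in root vectors and
evaluates a double sum of products of six structure constants. This
takes about a dozen lemmas on roots, together with facts read from a
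case-by-case decomposition of $\fl\otimes\fg(2)$. In \cite{KuboSIGMA}
Kubo shortened computations of this kind by working in a generalized
Verma module, and he settled one at a time the three cases left open in
\cite{Kubo}. Later Kable (\cite{Kable18}) proved an automatic invariance
theorem on generalized flag manifolds: a second order symbol of the
appropriate shape comes from a conformally invariant system on a
suitable line bundle.

Our proof uses the identity
\begin{equation}\label{Eq:IntroKey}
X\,\sigma(p)\,v=-\tfrac14\,
\partial_X\big((\Gamma-2c(\mu)+2s\|\alpha_\fq\|^2)\,p\big)\,v
\end{equation}
for $X\in\fg(1)$ and a quadratic form $p$ on $\fg(1)$. In it $v$
generates the generalized Verma module attached to $\cL_s$, $\sigma$ is
symmetrization, $\alpha_\fq$ is the simple root defining $\fq$, and
$\Gamma$ is the Casimir element of $\fl$, with eigenvalue $c(\mu)$ on
$\fg(1)$. It suffices to check the identity when $p$ is a square, and
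that takes a few lines. The identity gives at once the existence of the
special value, its uniqueness, its expression by Casimir eigenvalues,
and all the commutators. To reach \eqref{Eq:Values} we then apply
$\Gamma$ to the single root vector $X_\ep$. No result of \cite{Kubo},
\cite{KuboSIGMA}, or \cite{Kable18} is used in the proof.

Several ingredients have earlier sources. The passage to generalized
Verma modules is that of \cite{Kostant75} and
\cite[Theorem 19]{BKZ09}; we prove the case that we need. Expanding a
bracket in dual bases of $\fl$, so that Casimir eigenvalues determine the
conformal weight, is the method used for first order operators by Fegan
(\cite{Fegan}), \O rsted (\cite{Orsted}), and Slov\'ak--Sou\v cek
(\cite{SS}). Identity \eqref{Eq:IntroKey} is a second order version of
it. Landsberg--Manivel (\cite[Section 2]{LM}) express the Casimir
eigenvalues of certain constituents of a symmetric square by the
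dimension of a quadric, in a formula close to our
Proposition \ref{Prop:Value}. The closest earlier result to the general
invariance statement in Corollary \ref{Cor:General} is Kable's theorem.
We know \cite{Kable18} only from its abstract, and we claim no priority
for that corollary. What we offer is the short and uniform derivation of
the whole of Kubo's theorem.

There are four sections after this one. Section \ref{Sec:CIS} fixes the
setting and turns conformal invariance into an algebraic condition.
Section \ref{Sec:Omega} defines the $\Omega_k$ systems, disposes of
$k=1$, and proves \eqref{Eq:IntroKey}. In Section \ref{Sec:Special} we
evaluate the Casimir eigenvalues of the special constituents. Kubo's
theorem is stated in full and proved in Section \ref{Sec:O2}, as
Theorem \ref{Thm:Main}.

\section{Conformally Invariant Systems}\label{Sec:CIS}

This section sets up the notation and gives a criterion for conformal
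invariance. The maximal parabolic subalgebra is arbitrary here.

\subsection{The setting}

Let $G$ be a simply connected complex simple Lie group with Lie algebra
$\fg$ and Killing form $\kappa$. Fix a Cartan subalgebra $\fh$, with
roots $\Delta$ and positive roots $\Delta^+$. We write
$\IP{\cdot}{\cdot}$ for the form that $\kappa$ induces on $\fh^*$, and
$\alpha^\vee=2\alpha/\|\alpha\|^2$. For an $\fh$-stable subspace
$W\subset\fg$, let $\Delta(W)$ be the set of roots occurring in $W$, and
let $\Delta^+(W)=\Delta(W)\cap\Delta^+$. Root vectors are chosen with
$\kappa(X_\alpha,X_{-\alpha})=1$. Then $H_\alpha=[X_\alpha,X_{-\alpha}]$
satisfies $\zeta(H_\alpha)=\IP{\zeta}{\alpha}$ for $\zeta\in\fh^*$.

Fix a simple root $\alpha_\fq$. Let $H_\fq\in\fh$ be the element on which
$\alpha_\fq$ equals $1$ and the other simple roots vanish, and let
$\fg(j)$ be the $j$-eigenspace of $\ad(H_\fq)$. Put
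\[
\fl=\fg(0),\qquad \fn=\bigoplus_{j>0}\fg(j),\qquad
\bar\fn=\bigoplus_{j<0}\fg(j),\qquad \fq=\fl\oplus\fn .
\]
We use the standard facts that $\fg(1)$ generates $\fn$, and that each
non-zero $\fg(j)$ with $j\neq0$ is an irreducible $\fl$-module, dual to
$\fg(-j)$ under $\kappa$. (See, for instance, \cite{Kostant10}.)
Let $\mu$ be the highest weight of $\fg(1)$. The lowest weight is
$\alpha_\fq$, so $\|\mu\|=\|\alpha_\fq\|$.

The fundamental weight $\lambda_\fq$ of $\alpha_\fq$, regarded as a
character of $\fq$, equals
$\frac12\|\alpha_\fq\|^2\kappa(H_\fq,\cdot)$. By the invariance of
$\kappa$,
\begin{equation}\label{Eq:Lambda}
\lambda_\fq([X,Y])=\tfrac12\|\alpha_\fq\|^2\,\kappa(X,Y)
\qquad\text{for }X\in\fg(1),\ Y\in\fg(-1).
\end{equation}

Let $\fg_0$ be a real form of $\fg$ for which $\fq$ and its Levi factor
$\fl$ are defined over $\mathbb R$. Let $G_0$ and $\bar N_0$ be the
analytic subgroups of $G$ with Lie algebras $\fg_0$ and
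$\bar\fn\cap\fg_0$, and let $Q_0=N_{G_0}(\fq)$. The character $\chi_\fq$
of $Q_0$ defined by $\lambda_\fq$ is real-valued. For $s\in\C$, the
character $\chi^s=|\chi_\fq|^s$ has differential $s\lambda_\fq$ and
induces a line bundle on $G_0/Q_0$. We denote by $\cL_s$ its restriction
to the open cell $\bar N_0$.

A section of $\cL_s$ is thus a function $f\in C^\infty(\bar N_0)$, or
equivalently its \emph{equivariant extension}
$F(\nbar q)=\chi^s(q)^{-1}f(\nbar)$ to the open subset $\bar N_0Q_0$ of
$G_0$. For $X\in\fg_0$ set
\[
(\pi_s(X)F)(g)=\frac{d}{dt}F(\exp(-tX)g)\Big|_{t=0},\qquad
(R(X)F)(g)=\frac{d}{dt}F(g\exp(tX))\Big|_{t=0},
\]
and extend both actions to $\cU(\fg)$. In this way $\pi_s(\fg)$ acts on
sections. So does $R(\cU(\bar\fn))$, by differentiating $f$ on
$\bar N_0$. For an operator $D$ on sections, $D_{\nbar}$ denotes the
functional $f\mapsto(Df)(\nbar)$.

\begin{Def}[\cite{BKZ09}]
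Differential operators $D_1,\dots,D_n$ on $\cL_s$ form a
\textbf{conformally invariant system} if
\begin{enumerate}
\item[(S1)] $(D_1)_{\nbar},\dots,(D_n)_{\nbar}$ are linearly independent
for every $\nbar\in\bar N_0$, and
\item[(S2)] $[\pi_s(X),D_i]\in\sum_jC^\infty(\bar N_0)D_j$ for every
$X\in\fg$ and every $i$.
\end{enumerate}
\end{Def}

Both conditions are unaffected when the list is transformed by an
invertible matrix of smooth functions.

\subsection{A criterion for conformal invariance}

Let $M_s=\cU(\fg)\otimes_{\cU(\fq)}\C_{-s\lambda_\fq}$ and
$v=1\otimes1$. An equivariant extension satisfies
$R(Z)F=-s\lambda_\fq(Z)F$ for $Z\in\fq$. Hence
\[
D(uv)f=(R(u)F)|_{\bar N_0}\qquad(u\in\cU(\fg))
\]
gives a well-defined operator $D(m)$ for each $m\in M_s$. If
$u\in\cU(\bar\fn)$ then $D(uv)=R(u)$. By the Poincar\'e--Birkhoff--Witt
theorem, $M_s=\cU(\bar\fn)v$, and $m\mapsto D(m)_{\nbar}$ is injective
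for each $\nbar$.

\begin{Prop}\label{Prop:Criterion}
\leavevmode
\begin{enumerate}
\item For $X\in\fg(1)$ and $m\in M_s$, we have
$[\pi_s(X),D(m)]_e=D(Xm)_e$.
\item Let $m_1,\dots,m_n$ be a basis of an irreducible $\fl$-submodule
$E\subset M_s$. Then $D(m_1),\dots,D(m_n)$ is conformally invariant on
$\cL_s$ if and only if $\fg(1)E=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $m=uv$ with $u\in\cU(\bar\fn)$. For $X\in\fg$ and $\nbar\in\bar N_0$,
write $\Ad(\nbar^{-1})X=W+Z$ with $W\in\bar\fn$ and $Z\in\fq$. At the
point $\nbar$, the left derivative defining $\pi_s(X)$ agrees with
$-R(W+Z)$ on every smooth function. Apply this first to the equivariant
extension of $R(u)f$, and then to $R(u)F$. As left and right derivatives
commute, we get
\[
(\pi_s(X)R(u))_{\nbar}=D\big((s\lambda_\fq(Z)-W)m\big)_{\nbar},\qquad
(R(u)\pi_s(X))_{\nbar}=-D\big((W+Z)m\big)_{\nbar}.
\]
Therefore
\begin{equation}\label{Eq:Bracket}
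[\pi_s(X),D(m)]_{\nbar}=D\big((Z+s\lambda_\fq(Z))m\big)_{\nbar}.
\end{equation}
Assertion (1) is the case $\nbar=e$, $X\in\fg(1)$.

In (2), condition (S1) always holds. If $\fg(1)E=0$ then $\fn E=0$, so
$E$ is $\fq$-stable. Since $Z$ depends smoothly on $\nbar$, (S2) follows
from \eqref{Eq:Bracket}. Conversely, (S2) and (1) give
$\fg(1)E\subset E$. But $H_\fq$ is a scalar on $E$, and $\fg(1)$ raises
its eigenvalue by one. Thus $\fg(1)E=0$.
\end{proof}

\section{The $\Omega_k$ Systems}\label{Sec:Omega}

In this section we recall Kubo's systems and compute the action of
$\fg(1)$ on $M_s$ in degrees one and two.

\subsection{Construction of the $\Omega_k$ systems}

We identify $\Sym(\fg(-1))$ with the algebra of polynomials on $\fg(1)$,
so that $Y\in\fg(-1)$ is the linear form $\kappa(\cdot,Y)$. The
derivative $\partial_X$ along $X\in\fg(1)$ is then the derivation with
$\partial_XY=\kappa(X,Y)$. The symmetrization map
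$\sigma:\Sym(\fg(-1))\to\cU(\bar\fn)$ is injective and
$\fl$-equivariant.

From now on, except in Subsection \ref{SS:Casimir}, $\fq$ is of
quasi-Heisenberg type. Then $\fn=\fg(1)\oplus\fg(2)$, the center
$\fz(\fn)$ is $\fg(2)$, and the highest weight of $\fz(\fn)$ is the
highest root $\gamma$. The tensors
\[
\omega=\sum_{\delta\in\Delta(\fz(\fn))}X_{-\delta}\otimes X_\delta,
\qquad
\bar\omega=\sum_{\delta\in\Delta(\fz(\fn))}X_\delta\otimes X_{-\delta}
\]
are formed from dual bases, so they are $\fl$-invariant. For $k=1,2$,
the \emph{covariant map}
\[
\tau_k:\fg(1)\to\fg(k-2)\otimes\fz(\fn),\qquad
\tau_k(X)=\tfrac1{k!}\big(\ad(X)^k\otimes\Id\big)\omega,
\]
is therefore equivariant. By means of $\kappa\otimes\kappa$ we identify
the dual of its target with $\fg(2-k)\otimes\fg(-2)$. For $Y^*$ in this
dual, put
\[
\ttau_k(Y^*)=Y^*\circ\tau_k\in\Sym^k(\fg(-1)),\qquad
\Omega_k(Y^*)=R\big(\sigma(\ttau_k(Y^*))\big).
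\]
The linear map $\ttau_k$ is $\fl$-equivariant.

\begin{Def}[\cite{Kubo}]
Let $V^*$ be an irreducible constituent of $\fg(2-k)\otimes\fg(-2)$ on
which $\ttau_k$ is non-zero. The \textbf{$\Omega_k|_{V^*}$ system} is
the list of the operators $\Omega_k(Y^*)$, as $Y^*$ runs through a basis
of $V^*$. A \textbf{special value} of the system is a number $s$ for
which it is conformally invariant on $\cL_s$.
\end{Def}

\subsection{The $\Omega_1$ system}

The first order result of \cite{Kubo} is now immediate.

\begin{Prop}
The map $\ttau_1$ is non-zero, and the only special value of the
$\Omega_1$ system is $0$.
\end{Prop}

\begin{proof}
If $\tau_1=0$ then $[\fg(1),\fg(-2)]=0$. This would make $\fg(-2)$
orthogonal to $[\fg(1),\fg(1)]=\fg(2)$, which is false. A constituent on
which $\ttau_1$ is non-zero is mapped onto the irreducible module
$\fg(-1)$. For $X\in\fg(1)$ and $Y\in\fg(-1)$, formula \eqref{Eq:Lambda}
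gives $XYv=-\frac s2\|\alpha_\fq\|^2\kappa(X,Y)v$. Now apply
Proposition \ref{Prop:Criterion} to $E=\fg(-1)v$.
\end{proof}

\subsection{The Casimir identity}\label{SS:Casimir}

Here $\fq$ may be any maximal parabolic subalgebra. Let $\{T_a\}$ and
$\{H_i\}$ be $\kappa$-orthonormal bases of $\fl$ and $\fh$. The Casimir
element of $\fl$ is
\[
\Gamma=\sum_aT_a^2
=\sum_iH_i^2+\sum_{\beta\in\Delta^+(\fl)}(H_\beta+2X_{-\beta}X_\beta).
\]
Let $\rho_\fl$ be half the sum of $\Delta^+(\fl)$, and set
$c(\zeta)=\IP{\zeta}{\zeta+2\rho_\fl}$. On a vector $w$ of weight
$\zeta$ in an $\fl$-module, we have
\begin{equation}\label{Eq:Casimir}
\Gamma w=c(\zeta)w+2\sum_{\beta\in\Delta^+(\fl)}X_{-\beta}X_\beta w .
\end{equation}
In particular, $\Gamma$ acts by $c(\nu)$ on the irreducible module
$V(\nu)$ of highest weight $\nu$, and hence also on its dual.

\begin{Prop}\label{Prop:Key}
For $X\in\fg(1)$ and $p\in\Sym^2(\fg(-1))$, we have in $M_s$
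\[
X\,\sigma(p)\,v=-\tfrac14\,
\partial_X\big((\Gamma-2c(\mu)+2s\|\alpha_\fq\|^2)\,p\big)\,v .
\]
\end{Prop}

\begin{proof}
Both sides are linear in $p$, so we may take $p=Y^2$ with
$Y\in\fg(-1)$. Then $\partial_Xp=2\kappa(X,Y)Y$. From $Xv=0$ and
\eqref{Eq:Lambda} we obtain
\[
XY^2v=[[X,Y],Y]v+2Y[X,Y]v
=[[X,Y],Y]v-\tfrac s2\|\alpha_\fq\|^2(\partial_Xp)v .
\]
The coefficient of $T_a$ in $[X,Y]$ is
$\kappa([X,Y],T_a)=-\kappa(X,[T_a,Y])$. Thus
\[
[[X,Y],Y]=-\sum_a\kappa(X,[T_a,Y])\,[T_a,Y]
=-\tfrac12\,\partial_X\sum_a[T_a,Y]^2 .
\]
Finally $\Gamma$ acts on $\fg(-1)$ by $c(\mu)$, so the Leibniz rule gives
\[
2\sum_a[T_a,Y]^2=(\Gamma-2c(\mu))\,p .
\]
The three displays combine to give the identity.
\end{proof}

For a weight $\nu$ we write
\begin{equation}\label{Eq:sNu}
s(\nu)=\frac{2c(\mu)-c(\nu)}{2\|\alpha_\fq\|^2}.
\end{equation}

\begin{Cor}\label{Cor:General}
Let $P\subset\Sym^2(\fg(-1))$ be an $\fl$-submodule isomorphic to
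$V(\nu)^*$. For $X\in\fg(1)$ and $p\in P$, we have
\[
[\pi_s(X),R(\sigma(p))]_e
=-\frac{\|\alpha_\fq\|^2}{2}\,\big(s-s(\nu)\big)\,R(\partial_Xp)_e .
\]
The operators $R(\sigma(p))$, for $p$ in a basis of $P$, form a
conformally invariant system on $\cL_s$ if and only if $s=s(\nu)$.
\end{Cor}

\begin{proof}
Since $\Gamma=c(\nu)$ on $P$, Proposition \ref{Prop:Key} reads
$X\sigma(p)v=-\frac12\|\alpha_\fq\|^2(s-s(\nu))(\partial_Xp)v$. If
$p\neq0$ then $\partial_Xp\neq0$ for some $X$. Both assertions now follow
from Proposition \ref{Prop:Criterion} with $E=\sigma(P)v$.
\end{proof}

\section{Special Constituents of $\fl\otimes\fz(\fn)$}\label{Sec:Special}

Our next task is to identify $s(\nu)$ with the number \eqref{Eq:Values}
for the constituents in Kubo's theorem. For a weight $\nu$ and an
$\fh$-stable subspace $W\subset\fg$, put
\[
\Delta_\nu(W)=\{\alpha\in\Delta(W)\mid\nu-\alpha\in\Delta\}.
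\]
When $\fg$ is simply laced, all roots count as long.

\subsection{Special constituents}

\begin{Def}[\cite{Kubo}]
An irreducible constituent $V(\nu)$ of $\fl\otimes\fz(\fn)$ is
\textbf{special} if $\nu\neq\gamma$ and $\nu=\mu+\ep$ for some
$\ep\in\Delta(\fg(1))$. It is of \textbf{type 1a} if $\mu$ and $\ep$ are
distinct long roots and $\nu\notin\Delta$. It is of \textbf{type 2} if
$\ep=\mu$.
\end{Def}

In both types $\nu$ is not a root. The first lemma is an instance of the
classical bound for multiplicities in a tensor product.

\begin{Lem}\label{Lem:Mult}
A special constituent $V(\nu)$ occurs only once in $\fl\otimes\fz(\fn)$,
and $\nu-\gamma\in\Delta(\fl)$.
\end{Lem}

\begin{proof}
Let $\sum_\delta A_\delta\otimes X_\delta$ be a highest weight vector of
weight $\nu$. If $\delta$ has maximal height subject to $A_\delta\neq0$,
then $X_\delta$ is a highest weight vector of $\fz(\fn)$, so
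$\delta=\gamma$. Such vectors are therefore determined by their
coefficient $A_\gamma$. It lies in the weight space of $\fl$ of weight
$\nu-\gamma\neq0$, which must be a root space.
\end{proof}

\subsection{Computation of the Casimir eigenvalues}

If $\eta$ is a long root and $\beta\neq\pm\eta$ is a root, then
\begin{equation}\label{Eq:Long}
\IP{\beta}{\eta^\vee}\in\{-1,0,1\},\qquad\text{and}\qquad
\eta\pm\beta\in\Delta\iff\IP{\beta}{\eta^\vee}=\mp1 .
\end{equation}
The first statement is the Cauchy--Schwarz inequality. For the second,
$\eta+\beta$ is a root if $\IP{\beta}{\eta}<0$, and is longer than $\eta$
otherwise.

\begin{Lem}\label{Lem:Roots}
Let $V(\nu)$, $\nu=\mu+\ep$, be of type 1a, and set
$B=\{\beta\in\Delta^+(\fl)\mid\ep+\beta\in\Delta\}$.
\begin{enumerate}
\item Every weight $\zeta$ of $\fl\otimes\fz(\fn)$ satisfies
$\IP{\zeta}{\mu^\vee}\leq2$. Moreover $\IP{\mu}{\ep}=0$.
\item If $\beta\in B$ then $\IP{\beta}{\mu^\vee}=1$.
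\item We have $|B|=|\Delta_\nu(\fg(1))|-2$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The weight $\zeta$ is a sum of at most two roots, neither equal to
$\pm\mu$, so the bound follows from \eqref{Eq:Long}. For $\zeta=\nu$ it
gives $\IP{\ep}{\mu^\vee}\leq0$. The value $-1$ is excluded because
$\mu+\ep\notin\Delta$.

(2) We have $\IP{\beta}{\ep}<0$ by \eqref{Eq:Long}, and
$\IP{\beta}{\mu+\ep}\geq0$ because $\nu$ is dominant for $\fl$. Hence
$\IP{\beta}{\mu}>0$, and \eqref{Eq:Long} applies.

(3) We show that $\beta\mapsto\mu-\beta$ maps $B$ onto
$\Delta_\nu(\fg(1))\setminus\{\mu,\ep\}$. If $\beta\in B$ then
$\mu-\beta$ is a root by (2), and so is $\nu-(\mu-\beta)=\ep+\beta$.
Since $\IP{\mu-\beta}{\mu^\vee}=1$, the root $\mu-\beta$ is neither $\mu$
nor $\ep$. Conversely, let
$\alpha\in\Delta_\nu(\fg(1))\setminus\{\mu,\ep\}$. The roots $\alpha$ and
$\nu-\alpha$ differ from $\pm\mu$, and their pairings with $\mu^\vee$ add
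up to $2$. Both pairings thus equal $1$, and $\beta=\mu-\alpha$ is a root
of $\fl$. It is positive because $\mu$ is the highest weight of $\fg(1)$,
and $\ep+\beta=\nu-\alpha$ is a root. So $\beta\in B$.
\end{proof}

\begin{Prop}\label{Prop:Value}
If $V(\nu)$ is of type 1a then $s(\nu)=\frac12|\Delta_\nu(\fg(1))|-1$.
If it is of type 2 then $s(\nu)=-1$.
\end{Prop}

\begin{proof}
As $c(\mu+\ep)=c(\mu)+c(\ep)+2\IP{\mu}{\ep}$ and
$\|\alpha_\fq\|=\|\mu\|$, definition \eqref{Eq:sNu} becomes
\begin{equation}\label{Eq:sMuEp}
s(\mu+\ep)=\frac{c(\mu)-c(\ep)-2\IP{\mu}{\ep}}{2\|\mu\|^2}.
\end{equation}
For $\ep=\mu$ this is $-1$.

In type 1a we apply \eqref{Eq:Casimir} to $X_\ep\in\fg(1)$, as in the
proof of Freudenthal's multiplicity formula. Only the roots $\beta\in B$
contribute to the sum. For these $[X_{-\beta},X_\ep]=0$ by
\eqref{Eq:Long}, so that
\[
[X_{-\beta},[X_\beta,X_\ep]]=-[H_\beta,X_\ep]=\tfrac12\|\ep\|^2X_\ep .
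\]
Hence $c(\mu)=c(\ep)+|B|\,\|\ep\|^2$. Since $\|\ep\|=\|\mu\|$ and
$\IP{\mu}{\ep}=0$, formula \eqref{Eq:sMuEp} gives $s(\nu)=|B|/2$.
Lemma \ref{Lem:Roots} (3) finishes the proof.
\end{proof}

\section{The $\Omega_2$ Systems}\label{Sec:O2}

Throughout this section $V(\nu)$, $\nu=\mu+\ep$, is a special constituent
of type 1a or type 2. By Lemma \ref{Lem:Mult}, its dual $V(\nu)^*$ is the
only irreducible submodule of $\fl\otimes\fg(-2)$ with lowest weight
$-\nu$. It remains to see that $\ttau_2$ is non-zero on $V(\nu)^*$, and
to find the constant in the bracket formula.

\subsection{A lowest weight vector}

When $\alpha$, $\beta$, and $\alpha+\beta$ are roots, define
$N_{\alpha,\beta}$ by
$[X_\alpha,X_\beta]=N_{\alpha,\beta}X_{\alpha+\beta}$. In that case
\begin{equation}\label{Eq:Sign}
N_{\alpha,\beta}N_{-\alpha,-\beta}<0
\end{equation}
(see \cite[Chapter III, Section 5]{Helgason}). In all other cases put
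$N_{\alpha,\beta}=0$. The vector and the constant in Kubo's theorem are
\begin{align*}
Y_l^*&=\big(\ad(X_{-\mu})\ad(X_{-\ep})\otimes\Id\big)\bar\omega,\\
C(\mu,\ep)&=\sum_{\delta\in\Delta_\nu(\fz(\fn))}
N_{\mu,\ep-\delta}\,N_{-\mu,\delta-\ep}\,N_{\ep,-\delta}\,N_{-\ep,\delta}.
\end{align*}
Since $\nu$ is not a root, $\nu-\delta\neq0$ for every
$\delta\in\Delta(\fz(\fn))$. Pairing term by term therefore gives
\begin{equation}\label{Eq:Pairing}
Y_l^*\Big(\big(\ad(X_\mu)\ad(X_\ep)\otimes\Id\big)\omega\Big)=C(\mu,\ep).
\end{equation}

\begin{Lem}\label{Lem:Lowest}
We have $C(\mu,\ep)>0$, and $Y_l^*$ is a lowest weight vector of
$V(\nu)^*$.
\end{Lem}

\begin{proof}
By \eqref{Eq:Sign}, every term of $C(\mu,\ep)$ is non-negative. By
Lemma \ref{Lem:Mult}, $\xi=\nu-\gamma$ is a root of $\fl$. The number
$\IP{\gamma}{\ep^\vee}=\IP{\nu}{\ep^\vee}-\IP{\xi}{\ep^\vee}$ is at least
$2-1$ in type 1a, and at least $4-3$ in type 2. So $\gamma-\ep$ is a root
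too, and the term with $\delta=\gamma$ is positive. Thus $C(\mu,\ep)>0$,
and $Y_l^*\neq0$ by \eqref{Eq:Pairing}.

The vector $Y_l^*$ has weight $-\nu$. Let $\beta\in\Delta^+(\fl)$. As
$X_{-\beta}$ annihilates $\bar\omega$ and $X_{-\mu}$, we have
\[
X_{-\beta}\cdot Y_l^*
=\big(\ad(X_{-\mu})\ad([X_{-\beta},X_{-\ep}])\otimes\Id\big)\bar\omega .
\]
This vanishes unless $\ep+\beta$ is a root, which can happen only in
type 1a. In that case Lemma \ref{Lem:Roots} gives
$\IP{\nu+\beta}{\mu^\vee}=3$ and shows that $\nu+\beta$ is not a weight
of $\fl\otimes\fz(\fn)$. So $X_{-\beta}\cdot Y_l^*$, which has weight
$-\nu-\beta$ in the dual space, vanishes again.
\end{proof}

\subsection{Special values of the $\Omega_2|_{V(\mu+\ep)^*}$ systems}

We can now prove the main result.

\begin{Thm}[Kubo]\label{Thm:Main}
Let $\fq$ be a maximal parabolic subalgebra of quasi-Heisenberg type in a
complex simple Lie algebra $\fg$. Let $V(\mu+\ep)$ be a special
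constituent of $\fl\otimes\fz(\fn)$ of type 1a or type 2, and put
\[
s_2=\frac{|\Delta_{\mu+\ep}(\fg(1))|}{2}-1\quad\text{in type 1a},
\qquad s_2=-1\quad\text{in type 2}.
\]
\begin{enumerate}
\item The constant $C(\mu,\ep)$ is positive, and for all $s\in\C$,
\[
[\pi_s(X_\mu),\Omega_2(Y_l^*)]_e
=-\frac{\|\alpha_\fq\|^2}{2}\,C(\mu,\ep)\,(s-s_2)\,R(X_{-\ep})_e .
\]
\item The map $\ttau_2$ is non-zero on $V(\mu+\ep)^*$, and the
$\Omega_2|_{V(\mu+\ep)^*}$ system is conformally invariant on $\cL_s$ if
and only if $s=s_2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $p=\ttau_2(Y_l^*)$, so that
$p(X)=\frac12Y_l^*\big((\ad(X)^2\otimes\Id)\omega\big)$. The operators
$\ad(X_\mu)$ and $\ad(X_\ep)$ commute, since $\mu+\ep$ is not a root.
Hence \eqref{Eq:Pairing} says that
$\partial_{X_\ep}\partial_{X_\mu}p=C(\mu,\ep)$. As $\partial_{X_\mu}p$ is
an element of $\fg(-1)$ of weight $-\ep$, it follows that
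\[
\partial_{X_\mu}p=C(\mu,\ep)X_{-\ep}.
\]
By Lemma \ref{Lem:Lowest}, $Y_l^*\in V(\mu+\ep)^*$ and $C(\mu,\ep)>0$.
So $p\neq0$, and $\ttau_2$ maps $V(\mu+\ep)^*$ isomorphically onto a
submodule $P\subset\Sym^2(\fg(-1))$ containing $p$. Both assertions now
follow from Corollary \ref{Cor:General}, because $s(\mu+\ep)=s_2$ by
Proposition \ref{Prop:Value}.
\end{proof}

\begin{Rem}
The proof also covers the parabolic subalgebra $D_n(n-2)$, which is
excluded in \cite{Kubo} and treated in \cite{KuboSIGMA}. (The notation
gives the type of $\fg$ and the Bourbaki index of $\alpha_\fq$.) Two
families of special constituents are of neither type 1a nor type 2. In
standard coordinates they are
\begin{align*}
B_n(n-1):&\quad\mu=\vep_1+\vep_n,\quad\ep=\vep_2,\\
C_n(i):&\quad\mu=\vep_1+\vep_{i+1},\quad\ep=\vep_2-\vep_{i+1}.
\end{align*}
It is shown in \cite{KuboSIGMA} that $\ttau_2$ is non-zero on their
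duals, and we do not reprove this. Given that fact,
Corollary \ref{Cor:General} applies to them. With $\|\vep_j\|=1$, the
denominator in \eqref{Eq:sMuEp} is $4$, and the numerators are $4$ and
$4(n-i+1)$. This recovers the special values $1$ and $n-i+1$ found in
\cite{KuboSIGMA}.
\end{Rem}

As an illustration, Table \ref{Tab:Values} evaluates \eqref{Eq:sMuEp} on
the special constituents listed in \cite[Section 6]{Kubo}, where the two
possible roots $\ep$ are called $\ep_\gamma$ and $\ep_{n\gamma}$. In
type 1a the formula reduces to $\IP{\mu-\ep}{\rho_\fl}/\|\mu\|^2$. For
simply laced $\fg$ this is half the difference between the heights of
$\mu$ and $\ep$. The values agree with those of \cite{Kubo} and
\cite{KuboSIGMA}.

\begin{table}[ht]
\caption{Special Values of the $\Omega_2$ Systems}\label{Tab:Values}
\centering
\begin{tabular}{c|c|c}
\hline
$\fq$ & $s(\mu+\ep_\gamma)$ & $s(\mu+\ep_{n\gamma})$\\
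\hline
$B_n(i)$, $3\leq i\leq n-1$ & $n-i-\frac12$ & $1$\\
$B_n(n)$ & $-1$ & none\\
$C_n(i)$, $2\leq i\leq n-1$ & $n-i+1$ & $-1$\\
$D_n(i)$, $3\leq i\leq n-3$ & $n-i-1$ & $1$\\
$E_6(3)$, $E_6(5)$ & $(8-6)/2=1$ & $(8-4)/2=2$\\
$E_7(2)$ & $(13-9)/2=2$ & none\\
$E_7(6)$ & $(12-10)/2=1$ & $(12-6)/2=3$\\
$E_8(1)$ & $(22-16)/2=3$ & none\\
$F_4(4)$ & $-1$ & none\\
\hline
\end{tabular}
\end{table}

\end{document}
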